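\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\theoremstyle{remark}
\newtheorem{rmr}[thr]{Remark}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\newcommand{\cL}{\mathbb{L}}
\newcommand{\cQ}{\mathbb{Q}}
\newcommand{\cR}{\mathbb{R}}
\newcommand{\cZ}{\mathbb{Z}}
\newcommand{\lV}{\mathcal{V}}
\newcommand{\lH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\inv}{^{-1}}
\newcommand{\pser}[1]{[\![#1]\!]}
\newcommand{\lser}[1]{(\!(#1)\!)}

\begin{document}
\title[Linear form of the ADHM recursion]
{A linear form of the motivic ADHM recursion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mozgovoy's theorem on the solutions of the motivic
ADHM recursion formula. We show that, for arbitrary asymptotic invariants, the
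recursion is equivalent to one linear equation between plethystic logarithms.
The theorem then follows by multiplying a geometric series by a Laurent
polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the theorem of Mozgovoy
\cite[Theorems 4.6 and 4.7]{M} which solves the motivic version of the ADHM
recursion formula of Chuang, Diaconescu, and Pan \cite{CDP}. This recursion is
a system of nonlinear equations, one for each slope. It relates the Higgs sheaf
invariants $\Om_{r,k}$ of a curve, indexed by rank and Euler characteristic, to
the series $A_{+\infty}$ of asymptotic ADHM invariants. The theorem expresses
its solution through the twisted Hausel--Rodriguez-Villegas polynomials (see
Theorems \ref{main1} and \ref{main2}).

Our observation is that the recursion can be solved before anything is known
about $A_{+\infty}$. If $\Log A_{+\infty}=\sum F_{r,k}s^kT^r$, then the whole
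system is equivalent to
\begin{equation}\label{eq:linear}
\frac{\cL^{k/2}-\cL^{-k/2}}{\cL-1}\,\Om_{r,k}=F_{r,k}-F_{r,-k},
\qquad r\ge1,\ k\in\cZ
\end{equation}
(see Proposition \ref{linear}). This comes from a two-line identity between
truncations of a Laurent series. After that the slopes play no role, and it
only remains to evaluate the right hand side of \eqref{eq:linear}.

The proof in \cite{M} starts instead from the expected answer. It shows that
the slope truncations of the Higgs series are rational functions, proves a
functional equation for them at slope zero, and transfers it to all other
slopes. This gives the recursion as an identity of rational functions, and a
cancellation of poles turns it into an identity of formal series. None of these
steps is needed here. We keep two things from \cite{M}, and prove both: the
uniqueness of the solution, and the symmetry of $A_{+\infty}$ that comes from
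conjugating partitions (Lemma \ref{symmetry}). For Theorem \ref{main1} even
this symmetry can be avoided (Remark \ref{no symmetry}).

Let us finally mention related work. Equation \eqref{eq:linear} has numerical
precursors in the theory of stable pairs. For irreducible curve classes, where
no logarithm is needed, Pandharipande and Thomas \cite[Prop.~2.2]{PT} proved
that $P_{n,\beta}-P_{-n,\beta}=(-1)^{n-1}nN_{1,\beta}$. For general classes an
analog of \eqref{eq:linear} follows by taking the logarithm of the product
formula of Toda \cite[Theorem 1.3]{T1} and Bridgeland \cite{B}. These results
are proved geometrically, while Proposition \ref{linear} is a formal statement
about the recursion. The polynomiality assumed in Mozgovoy's theorem was later
established, with the zeta-function written in terms of formal Weil numbers,
through the work of Mellit \cite{Me} and of Mozgovoy and O'Gorman \cite{MO}.
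These papers also prove the predicted formulas for the number of Higgs bundles
over a finite field, by methods that do not involve the recursion. We use none
of these results.

\section{Preliminaries}

\subsection{Partitions}
A box $x=(i,j)$ of a partition $\la$ has arm length $a(x)=\la_i-j$ and leg
length $l(x)=\la'_j-i$, where $\la'$ is the conjugate partition. Transposition
is a bijection between the boxes of $\la$ and $\la'$ that exchanges arms and
legs.

\subsection{\texorpdfstring{$\la$}{lambda}-Rings}
Let $R$ be a $\la$-ring over $\cQ$ with Adams operations $\psi_n$, and put
$\psi_n(T)=T^n$. The map
$$\Exp(f)=\exp\Big(\sum_{n\ge1}\frac{\psi_n(f)}n\Big)$$
is an isomorphism from the additive group $TR\pser T$ to the multiplicative
group $1+TR\pser T$. Its inverse is denoted by $\Log$. Two properties are
immediate from the definition.
\begin{enumerate}
\item[(E1)] If a ring homomorphism $R\to R'$ commutes with the Adams
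operations, then it commutes with $\Exp$ and $\Log$.
\item[(E2)] The coefficient of $T^r$ in $\Exp(\sum f_nT^n)$ is $f_r$ plus an
expression that depends only on $f_1,\dots,f_{r-1}$.
\end{enumerate}

\subsection{Ring of motives}
Let $\lV$ be the completed ring of Chow motives over $\cQ$ used in
\cite[\S2.3]{M}. It is a $\la$-ring containing an invertible square root $y$ of
the Lefschetz motive $\cL$. We have $\psi_n(y)=y^n$, and $\cL^n-1$ is
invertible for $n\ne0$. We use two variables related by $s=ty$, and put
$\psi_n(s)=s^n$.

Fix a smooth projective complex curve $X$ of genus $g$. By \cite{H,K}, its
zeta-function has the form
$$Z_X(z)=\sum_{n\ge0}[S^nX]z^n=\frac{P_X(z)}{(1-z)(1-\cL z)},
\qquad P_X\in\lV[z],$$
and the rational function $\xi(z)=z^{1-g}Z_X(z)$ satisfies
\begin{equation}\label{eq:xi}
\xi(1/\cL z)=\xi(z).
\end{equation}

\subsection{Truncations}
For a formal sum $f=\sum_{r\ge0,\,k\in\cZ}f_{r,k}s^kT^r$ with coefficients in
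$\lV$, we write
$$f_r=\sum_kf_{r,k}s^k,\qquad f^*=\sum_{r,k}f_{r,k}s^{-k}T^r.$$
Thus $*$ always acts term by term. For $\mu\in\cR$, let $f_\mu$ be the sum of
the terms with $r\ge1$ and $k/r=\mu$. The sums $f_{>\mu}$, $f_{\ge\mu}$,
$f_{<\mu}$, $f_{\le\mu}$ are given by the corresponding inequalities on $k/r$.

\section{Recursion formula}
We recall the setting of \cite[\S4]{M}. Fix a twisting line bundle on $X$ of
degree $2g-2+p$, where $p\ge0$.

\subsection{Asymptotic ADHM invariants}
According to \cite[Conj.~4]{M}, the generating series of these invariants
should be
\begin{equation}\label{eq:A}
A_{+\infty}=\sum_\la T^{|\la|}\prod_{x\in\la}w_{a(x),l(x)}
\in1+T\,\lV\lser s\pser T,
\end{equation}
where
$$w_{a,l}=(-t^{a-l}\cL^a)^p\,t^{(1-g)(2l+1)}Z_X(t^{a+l+1}\cL^a).$$
The twisted Hausel--Rodriguez-Villegas functions
$H_r=H_r^{(p)}\in\lV\lser t$ are defined from the series \eqref{eq:A} by
\begin{equation}\label{eq:H}
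\Log A_{+\infty}=\sum_{r\ge1}
\frac{(-1)^{pr}t^{(1-g)r^2-p\binom r2}H_r(t)}{(1-t)(1-t\cL)}\,T^r.
\end{equation}

\subsection{Higgs sheaf invariants}
Let $\Om_{r,k}\in\lV$ be the (conjectural) motivic Donaldson--Thomas invariant
of Higgs sheaves having rank $r\ge1$, degree $d$, and Euler characteristic
$k=d+(1-g)r$. Tensoring with a line bundle of degree one identifies the moduli
stacks of types $(r,k)$ and $(r,k+r)$, so that (cf.\ \cite[Eq.~1.5]{CDP})
\begin{equation}\label{eq:period}
\Om_{r,k+r}=\Om_{r,k}.
\end{equation}
The Higgs sheaf invariants enter the recursion through the series
\begin{equation}\label{eq:c}
c=\sum_{r\ge1,\,k\in\cZ}\frac{y^k-y^{-k}}{\cL-1}\,\Om_{r,k}\,s^kT^r.
\end{equation}

\subsection{Recursion formula}
Put $C_{>\mu}=\Exp(c_{>\mu})$ and $C_{\ge\mu}=\Exp(c_{\ge\mu})$. These elements
of $\lV\lser s\pser T$ are the products of the series $C_\eta=\Exp(c_\eta)$
over $\eta>\mu$ and $\eta\ge\mu$ respectively. The motivic ADHM recursion
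formula \cite[Conj.~6]{M} is
\begin{equation}\label{eq:rec}
\big(A_{+\infty}C_{>\mu}\inv\big)_\mu
=\Big(\big(A_{+\infty}C_{\ge-\mu}\inv\big)_{-\mu}\Big)^*
\qquad\text{for all }\mu\in\cR.
\end{equation}

\subsection{Solutions}
We will prove the following two results.

\begin{thr}[{\cite[Theorem 4.6]{M}}]\label{main1}
Suppose that all $H_r(t)$ are polynomials. If the asymptotic ADHM invariants
are given by \eqref{eq:A} and the recursion \eqref{eq:rec} holds, then
\begin{equation}\label{eq:Om}
\Om_{r,k}=(-1)^{pr}H_r(1),\qquad r\ge1,\ k\in\cZ.
\end{equation}
In particular, the Higgs sheaf invariants do not depend on the degree.
\end{thr}

\begin{thr}[{\cite[Theorem 4.7]{M}}]\label{main2}
Suppose that all $H_r(t)$ are polynomials, and define $A_{+\infty}$ and
$\Om_{r,k}$ by \eqref{eq:A} and \eqref{eq:Om}. Then
\begin{equation}\label{eq:strong}
A_{+\infty}C_{>\mu}\inv=\big(A_{+\infty}C_{\ge-\mu}\inv\big)^*
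\qquad\text{for all }\mu\in\cR.
\end{equation}
\end{thr}

\begin{rmr}
Two points in the statement of Theorem \ref{main1} are implicit in \cite{M}.
First, $\Om_{r,0}$ is multiplied by zero in \eqref{eq:c}, so the recursion alone
cannot determine it. Its value comes from $\Om_{r,0}=\Om_{r,r}$, and this is
the only use of \eqref{eq:period} in our proof. Second,
\cite[Conj.~5]{M} also writes the value \eqref{eq:Om} as the normalized motive
of a Higgs moduli space of coprime rank and degree. This is the expected
geometric meaning of the Donaldson--Thomas invariant in the coprime case. It is
not derived from the recursion, either in \cite{M} or here.
\end{rmr}

\section{Properties of the ADHM invariants}

\subsection{Linear form of the recursion}
In the next statement $A_{+\infty}$ and $c$ are arbitrary.

\begin{prp}\label{linear}
Let $F\in T\,\lV\lser s\pser T$, let $A_{+\infty}=\Exp F$, and let
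$c=\sum_{r\ge1,\,k\in\cZ}c_{r,k}s^kT^r$ be any formal sum. Then each of
\eqref{eq:rec} and \eqref{eq:strong} is equivalent to
$$c=F-F^*.$$
\end{prp}

\begin{proof}
We have $A_{+\infty}C_{>\mu}\inv=\Exp(F-c_{>\mu})$ and
$A_{+\infty}C_{\ge-\mu}\inv=\Exp(F-c_{\ge-\mu})$. Assume that $c=F-F^*$. As $*$
changes the sign of the slope, we get
\begin{align*}
F-c_{>\mu}&=F_{\le\mu}+(F_{<-\mu})^*,\\
F-c_{\ge-\mu}&=F_{<-\mu}+(F_{\le\mu})^*.
\end{align*}
These two series are exchanged by $*$. They belong to $\lV[s^{\pm1}]\pser T$,
because every $F_r$ has only finitely many negative powers of $s$. Property
(E1) for the automorphism $*$ of $\lV[s^{\pm1}]$ now gives \eqref{eq:strong}.
The part of \eqref{eq:strong} of slope $\mu$ is \eqref{eq:rec}.

It remains to see that \eqref{eq:rec} has at most one solution $c$. Take
$\mu=k/r$ and compare the coefficients of $s^kT^r$. By (E2),
$$F_{r,k}=F_{r,-k}-c_{r,-k}
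+(\text{terms depending only on $F_n,c_n$ with $n<r$}).$$
This determines $c_r$ by induction on $r$.
\end{proof}

\subsection{Properties of asymptotic ADHM invariants}
From now on $A_{+\infty}$ is the series \eqref{eq:A} and $F=\Log A_{+\infty}$.
Put
$$K=\sum_{k\ge1}(y^k-y^{-k})s^k=\frac{(\cL-1)t}{(1-t)(1-t\cL)}
=\frac{y-y\inv}{s+s\inv-y-y\inv}.$$
Then \eqref{eq:H} reads
\begin{equation}\label{eq:hK}
(\cL-1)F_r=h_rK,\qquad
h_r(s)=(-1)^{pr}t^{(1-g)r^2-p\binom r2-1}H_r(t).
\end{equation}
If $H_r$ is a polynomial, then $h_r\in\lV[s^{\pm1}]$ and
$h_r(y)=(-1)^{pr}H_r(1)$.

The following symmetry is that of \cite[Lemmas 5.6 and 5.7]{M}. In the
untwisted case it goes back to \cite{HRV}.

\begin{lmm}\label{symmetry}
If $H_r$ is a polynomial, then $h_r(s\inv)=h_r(s)$.
\end{lmm}

\begin{proof}
Let $R\subset\lV\lser s$ be the localization of $\lV[s^{\pm1}]$ at the elements
$1-y^js^i$, where $i\ge1$, $j\in\cZ$. The Adams operations and the substitution
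$s\mapsto s\inv$ take these elements to units of $R$. Hence $R$ is a
$\la$-subring, and the substitution extends to an involution $\sigma$ of $R$
commuting with the Adams operations. We can write
$$w_{a,l}=(-1)^pm^{p+g-1}\xi(z)\in R,\qquad
m=s^{a-l}y^{a+l},\quad z=s^{a+l+1}y^{a-l-1}.$$
Inverting $s$ and exchanging $a$ with $l$ fixes $m$ and sends $z$ to $1/\cL z$.
So $\sigma(w_{l,a})=w_{a,l}$ by \eqref{eq:xi}, and $\sigma$ exchanges the terms
of $\la$ and $\la'$ in \eqref{eq:A}. Thus $\sigma$ fixes $A_{+\infty}$. By
(E1), $F_r$ lies in $R$ and is fixed by $\sigma$. The same is true of $K\inv$,
hence of $h_r=(\cL-1)K\inv F_r$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
For a Laurent polynomial $h$ and a unit $u\in\lV$ we have
$$h(s)\sum_{k\in\cZ}(s/u)^k=h(u)\sum_{k\in\cZ}(s/u)^k,$$
as one sees on monomials. Together with \eqref{eq:hK} and Lemma \ref{symmetry}
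this gives
\begin{align*}
(\cL-1)(F_r-F_r^*)&=h_r(s)(K-K^*)
=h_r(s)\sum_{k\in\cZ}\big((sy)^k-(s/y)^k\big)\\
&=\sum_{k\in\cZ}\big(h_r(y\inv)y^k-h_r(y)y^{-k}\big)s^k\\
&=(-1)^{pr}H_r(1)\sum_{k\in\cZ}(y^k-y^{-k})s^k.
\end{align*}
Compare this with \eqref{eq:c}. By Proposition \ref{linear}, each of
\eqref{eq:rec} and \eqref{eq:strong} is equivalent to
$$(y^k-y^{-k})\big(\Om_{r,k}-(-1)^{pr}H_r(1)\big)=0,
\qquad r\ge1,\ k\in\cZ.$$
Theorem \ref{main2} follows. So does Theorem \ref{main1}, since
$y^k-y^{-k}=y^{-k}(\cL^k-1)$ is invertible for $k\ne0$, and
$\Om_{r,0}=\Om_{r,r}$.
\end{proof}

\begin{rmr}\label{no symmetry}
If we use \eqref{eq:period} for all $k$, then Theorem \ref{main1} follows from
Proposition~\ref{linear} without Lemma \ref{symmetry}, and so without any
property of partitions or of $Z_X$. Indeed, for $k\gg0$ we have $F_{r,-k}=0$,
and the coefficient of $s^k$ in $h_rK$ is $y^kh_r(y\inv)-y^{-k}h_r(y)$. Equation
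\eqref{eq:linear} becomes
$$\cL^k\big(\Om_{r,k}-h_r(y\inv)\big)=\Om_{r,k}-h_r(y).$$
Replacing $k$ by $k+r$ multiplies the left side by $\cL^r$ and leaves the right
side unchanged. As $\cL^r-1$ is invertible, both sides vanish. Hence
$\Om_{r,k}=h_r(y)$ for $k\gg0$, and then for all $k$ by \eqref{eq:period}. The
idea of passing to large degrees appears in \cite[Remark 1.4]{CDP} and, for
counting over finite fields, in \cite{MS,MO}.
\end{rmr}

\begin{rmr}
We only used that $H_r$ is a Laurent polynomial, and this condition is also
necessary for the independence of the degree. Suppose that \eqref{eq:rec} holds
and $\Om_{r,k}=\omega$ for all $k\gg0$. By \eqref{eq:linear} and \eqref{eq:hK},
the series $(h_r-\omega)K$ is a Laurent polynomial. So is $K\inv$, and
therefore so is $h_r$. The numerical counterpart is the equivalence between
strong rationality and the multiple cover formula, see \cite{T2}.
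\end{rmr}

\section{Example}
In rank one we have $F_1=w_{0,0}=(-1)^pt^{1-g}Z_X(t)$. Therefore $H_1=P_X$ and
$F_{1,k}=(-1)^py^{-k}[S^{g-1+k}X]$, where $S^nX$ is empty for $n<0$. With
$\Om_{1,k}=(-1)^pP_X(1)$, equation \eqref{eq:linear} becomes
$$[S^{g-1+k}X]-\cL^k[S^{g-1-k}X]=\frac{\cL^k-1}{\cL-1}\,P_X(1).$$
Since $P_X(1)$ is the motive of the Jacobian of $X$, this is the classical
relation between symmetric powers given by the Riemann--Roch theorem and Serre
duality. Proposition \ref{linear} says that, after taking the plethystic
logarithm, the recursion has this form in every rank.

\end{document}
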